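# Modeling limits via inverse limits of finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modeling limit of a sequence of finite structures is a Borel structure, with a probability measure, in which every first-order formula has its limiting probability. Starting from an inverse limit of finite samples, we construct a modeling limit for every first-order convergent sequence in a monadically NIP class. Consequently, a hereditary class has modeling limits for all convergent weighted sequences if and only if it is monadically NIP. We also settle the conjecture of Nešetřil and Ossona de Mendez that, for nowhere dense classes, the limit can be chosen to satisfy the strong finitary mass transport principle. The conjecture is false. However, its conclusion holds for every class of bounded expansion, and hence for planar graphs and all proper minor-closed classes.

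## 1. Introduction

Sampling from a continuum-sized structure is the basic way to produce a random countable structure whose distribution is invariant under permutations. Petrov and Vershik [PV] and Ackerman, Freer, and Patel [AFP] built Borel structures whose samples have a prescribed isomorphism type. Ackerman, Freer, Nešetřil, and Patel [AFNP] used inverse limits of finite structures to obtain samples satisfying a prescribed theory. They concluded by asking when there are similar results for sparse structures, and pointed to the structural limits of Nešetřil and Ossona de Mendez [NO1].

In that setting the distribution is prescribed along with the theory. A sequence of finite structures is *FO-convergent* when, for each first-order formula, the probability that a random tuple satisfies it converges. A *modeling limit* is a Borel structure with a probability measure that realizes all these limits. Modeling limits need not exist; for instance, dense random graphs have none. The central problem is to determine which classes admit them.

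Nešetřil and Ossona de Mendez [NO1, NO3] showed that a monotone class of graphs admits modeling limits exactly when it is nowhere dense. The strongest existence theorem known to us is due to Braunfeld, Nešetřil, and Ossona de Mendez [BNO], and covers monadically stable classes.

Our first result removes the stability assumption. We show that **every FO-convergent sequence in a monadically NIP class has a modeling limit** (Theorem 4.6). This applies, for example, to all classes of bounded twin-width [BKTW], among them the classes of bounded clique-width and the proper permutation classes. The finite structures may carry arbitrary probability weights. In this generality, **monadic NIP characterizes the hereditary classes that admit modeling limits** (Theorem 5.2).

A modeling limit may fail to respect double counting: a matching can join a set of full measure to a null set. Modelings that satisfy the *strong finitary mass transport principle*, which excludes this, are called *strong*. Nešetřil and Ossona de Mendez [NO3] conjectured that every FO-convergent sequence in a nowhere dense class has a strong modeling limit. This was proved for trees [NO2], for bounded path-width by Gajarský et al. [G+], and for bounded tree-width by Grzesik, Král', and Mohr [GKM].

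We show that **strong modeling limits exist for every class of bounded expansion** (Theorem 6.4), and that **the conjecture fails for nowhere dense classes** (Theorem 7.3).

Our arguments draw on several existing ideas. The inverse limit uses the matchings with low crossing number of Chazelle and Welzl [CW]. The model is assembled from finitely satisfiable pieces, in the spirit of the decompositions of Shelah [Sh] and Braunfeld and Laskowski [BL1], using convergent sequences as in Simon [Si1]. For bounded expansion, we combine the random labels used to construct graphings [Lo] with a variant of the quantifier elimination of Dvořák, Král', and Thomas [DKT]. The counterexample iterates a random high-girth construction of the kind introduced by Erdős and Hajnal [EH].

### 1.1. Outline of the paper

Section 2 collects definitions and quoted results, and Section 3 illustrates the problem on linear orders. Section 4 contains the inverse limit construction, which Section 5 applies to hereditary classes. Sections 6 and 7 give the positive and negative results on mass transport, and can be read independently of Sections 4 and 5.

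## 2. Preliminaries

Languages are countable and formulas are first-order. When applied to natural numbers, "almost all" means all but finitely many.

### 2.1. Convergence and modelings

A **weighted structure** is a finite structure with a probability measure. When no weights are mentioned, the measure is uniform. A **modeling** is a structure on a standard Borel probability space in which every formula defines a Borel set.

For a weighted structure or modeling $(B,\nu)$ and a formula $\varphi$ in $k\ge 0$ variables, put
$$\langle\varphi,B\rangle=\nu^{k}\{\bar b\in B^k: B\models\varphi(\bar b)\}.$$

**Definition 2.1.** A sequence $(A_n)$ of weighted structures is **FO-convergent** if $\langle\varphi,A_n\rangle$ converges for every $\varphi$. A modeling $B$ is a **modeling limit** of the sequence if $\langle\varphi,B\rangle=\lim_n\langle\varphi,A_n\rangle$ for every $\varphi$.

The sentences true in almost all $A_n$ then form a complete theory, the **limit theory**. Every sequence has an FO-convergent subsequence.

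**Definition 2.2.** A graph modeling $(B,\nu)$ is **strong** if the following holds for all Borel sets $Z,Y$ and all $a,b\in\mathbb N$. If every vertex of $Z$ has at least $a$ neighbors in $Y$, and every vertex of $Y$ has at most $b$ neighbors in $Z$, then $a\,\nu(Z)\le b\,\nu(Y)$.

We use the following facts from [Ke, §§15, 18, 21].

- Injective Borel images of Borel sets are Borel.
- A Borel relation with countable sections is a countable union of graphs of partial Borel functions (Lusin–Novikov).
- A Borel relation between standard Borel spaces has a universally measurable domain, and a universally measurable selection on that domain (Jankov–von Neumann).

### 2.2. Monadic NIP and grids

A class of finite structures is **NIP** if, for each formula $\psi(\bar u;\bar v)$, the set systems $\{\psi(A;\bar b):\bar b\in A\}$ have bounded VC-dimension as $A$ ranges over the class. It is **monadically NIP** if the class of all expansions of its members by unary predicates is NIP. It is **hereditary** if it is closed under induced substructures.

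We need a variant of the coding configurations of [BS, BL1].

**Definition 2.3.** Let $\varphi(z;\bar u;\bar v)$ be a formula, with $z$ a single variable. A **grid of size $K$** for $\varphi$ consists of tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$, for $1\le i,j\le K$, such that
$$\varphi(c_{ij},\bar a_i,\bar b_j),\qquad \neg\varphi(c_{ij},\bar a_{i'},\bar b_j)\ \text{ for } i'>i,\qquad \neg\varphi(c_{ij},\bar a_i,\bar b_{j'})\ \text{ for } j'>j.$$

**Lemma 2.4.** *In a monadically NIP class, the grids for any one formula have bounded size.*

*Proof.* Suppose $\varphi$ has arbitrarily large grids. By the product Ramsey theorem, it has arbitrarily large grids in which the truth of $\varphi(c_{kl},\bar a_i,\bar b_j)$ depends only on the signs of $i-k$ and $j-l$. Put
$$\theta_{ij}(z):=\varphi(z,\bar a_i,\bar b_j)\wedge\neg\varphi(z,\bar a_{i+1},\bar b_j)\wedge\neg\varphi(z,\bar a_i,\bar b_{j+1}).$$
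Then $\theta_{ij}(c_{ij})$ holds, and $\theta_{ij}(c_{kl})$ implies $k\in\{i,i+1\}$ and $l\in\{j,j+1\}$.

Given a set $R$ of pairs of odd indices, let a unary predicate $P$ name $\{c_{kl}:(k,l)\in R\}$. For odd $i,j<K$, the formula $\exists z\,(P(z)\wedge\theta_{ij}(z))$ holds exactly when $(i,j)\in R$. This contradicts monadic NIP. ∎

Bounds on VC-dimension and on the size of grids are first-order statements, so they pass to limit theories.

**Theorem 2.5** ([CW]; see also [Ma, Chapter 5]). *For every $d$ there are $C,\gamma>0$ with the following property. Given a set system of VC-dimension at most $d$ on an even number $N$ of points, the points can be partitioned into pairs so that each set separates at most $CN^{1-\gamma}$ of the pairs.*

### 2.3. Sparse classes of graphs

An **$r$-subdivision** of a graph replaces its edges by internally disjoint paths of length at most $r$. Consider the graphs that have an $r$-subdivision occurring as a subgraph of a member of a class $\mathcal C$. The class $\mathcal C$ has **bounded expansion** if, for every $r$, these graphs have bounded average degree. It is **nowhere dense** if, for every $r$, they omit some complete graph. Proper minor-closed classes have bounded expansion [NO4].

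Suppose the vertices of a graph are linearly ordered. A vertex $u$ is **weakly $r$-reachable** from $v$ if $u$ is the least vertex on some path of length at most $r$ from $v$ to $u$.

**Theorem 2.6** (Zhu [Zh]; van den Heuvel and Kierstead [HK]). *If $\mathcal C$ has bounded expansion, then there are constants $c_r$ with the following property. Each member of $\mathcal C$ has a single linear order in which, for every $r$ and $v$, at most $c_r$ vertices are weakly $r$-reachable from $v$.*

## 3. Toy construction

Consider the linear orders of size $2^n$. Repeatedly pairing consecutive elements arranges them in a binary tree. The inverse limit is $2^{\mathbb N}$, with the lexicographic order and the fair coin measure. It gives quantifier-free formulas the correct probabilities. It is not a model of the limit theory, because most points have no successor.

To repair this, attach countably many witnesses to each branch and add the two ends. The result is the order
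$$\omega+(2^{\mathbb N}\times\mathbb Z)+\omega^*,$$
with the measure placed on $2^{\mathbb N}\times\{0\}$. By quantifier elimination for discrete orders, it is a modeling limit. In Section 4 we show that countably many witnesses per branch suffice in every monadically NIP class, even for formulas whose parameters come from several branches.

The successor graph of this order is a modeling limit of finite paths. It is not strong, since the successor map sends a set of full measure to a null set. Mass transport will therefore require a different construction.

## 4. Inverse limit construction

### 4.1. Setup

Fix an FO-convergent sequence $(A_n)$ of weighted members of a monadically NIP class. Let $T$ be its limit theory, and evaluate formulas in a sufficiently saturated model $\mathfrak C\models T$. Write $\lambda$ for the fair coin measure on $2^{\mathbb N}$.

**Lemma 4.1.** *There are a countable $M_0\preceq\mathfrak C$ and elements $m_s\in M_0$, indexed by finite binary strings, with the following properties.*

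(a) *For every $\psi(u;\bar v)$, all sufficiently large $j$, and all $\bar b\in\mathfrak C$,*
$$\lambda\{x:\psi(m_{x|j},\bar b)\not\leftrightarrow\psi(m_{x|j+1},\bar b)\}\le j^{-2}.$$

(b) *For every $\varphi(u_1,\dots,u_k)$,*
$$\lim_j\lambda^k\{\bar x:\varphi(m_{x_1|j},\dots,m_{x_k|j})\}=\lim_n\langle\varphi,A_n\rangle.$$

*Proof.* Enumerate the formulas $\psi(u;\bar v)$ as $\psi_1,\psi_2,\dots$. The instances of any finitely many of them define set systems whose VC-dimension is bounded independently of $n$. By Theorem 2.5, there are integers $l(j)\ge0$ tending to infinity with the following property. The entries of any list of $2^{j+1}$ elements of any $A_n$ can be paired so that each instance of $\psi_1,\dots,\psi_{l(j)}$ separates at most a fraction $j^{-2}$ of the pairs. Lists may have repetitions, and we take $l(0)=0$.

Choose a list of $2^{h_n}$ elements of $A_n$, with $h_n\ge n$, whose empirical distribution is within $1/n$ of the weights in total variation. Pair its entries as above, keep one entry of each pair, and repeat. Index the resulting lists as $(m^n_s)_{|s|=j}$, for $j\le h_n$, so that $m^n_{s0}$ is paired with $m^n_{s1}$ and $m^n_s=m^n_{s0}$.

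Then the inequality in (a) holds in $A_n$ for $j_\psi\le j<h_n$, where $j_\psi$ is independent of $n$. Changing one coordinate at a time shows that, for large $j$ and all $n\ge j$, the probability of $\varphi(m^n_{x_1|j},\dots,m^n_{x_k|j})$ is within $k\sum_{i\ge j}i^{-2}+k/n$ of $\langle\varphi,A_n\rangle$.

Let $m_s$ be the class of $(m_s^n)_n$ in a non-principal ultraproduct. Take a countable elementary substructure containing these elements and embed it in $\mathfrak C$. For fixed $j$, both estimates are first-order statements about finitely many $m_s$, so they are preserved. ∎

A **sequence** will now mean an element of $M_0^{\mathbb N}$. Let $\bar b$ be a finite tuple of sequences, and let $I\subseteq\mathbb N$ be infinite.

We say that $\bar b$ **converges along $I$** if the truth value of $\psi(\bar b(n),\bar e)$ is eventually constant on $I$, for every $\psi$ and all $\bar e\in\mathfrak C$. We say that $\bar b$ is **eventually indiscernible along $I$** if each parameter-free formula takes a constant value on $(\bar b(n_1),\dots,\bar b(n_r))$ for $n_1<\dots<n_r$ in a tail of $I$. The tail may depend on the formula.

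The following observation is standard.

**Lemma 4.2.** *Every infinite set has an infinite subset along which $\bar b$ is eventually indiscernible. Eventual indiscernibility implies convergence.*

*Proof.* The first statement follows from Ramsey's theorem and diagonalization.

Suppose $\psi(\bar b(n),\bar e)$ alternates infinitely often. For every $r$ and $S\subseteq\{1,\dots,r\}$, the formula
$$\exists\bar w\Bigl(\bigwedge_{i\in S}\psi(\bar v_i,\bar w)\wedge\bigwedge_{i\notin S}\neg\psi(\bar v_i,\bar w)\Bigr)$$
holds at arbitrarily late increasing $r$-tuples. By eventual indiscernibility, it holds at all sufficiently late ones. So $\psi$ shatters sets of every finite size, contradicting NIP. ∎

### 4.2. Finding witnesses

The next lemma is the key step. Finitely many sequences supply all missing witnesses, for all choices of outside parameters at once.

**Lemma 4.3.** *Suppose $\varphi(z;\bar u;\bar v)$ has no grid of size $K$, and $\bar b$ converges along $I$. Then there are an infinite $J\subseteq I$ and sequences $c_1,\dots,c_k$, with $k<K$, with the following property. Let $M_0\preceq N\preceq\mathfrak C$ and $\bar a\in N$, and suppose $\exists z\,\varphi(z,\bar a,\bar b(n))$ holds for almost all $n\in I$. Then either*

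(i) *some $c\in N$ satisfies $\varphi(c,\bar a,\bar b(n))$ for almost all $n\in I$, or*

(ii) *$\bigvee_{i\le k}\varphi(c_i(n),\bar a,\bar b(n))$ holds for almost all $n\in J$.*

*Proof.* For a complete type $p(\bar u)$ over $M_0$, put
$$W_n(p)=\{c\in M_0:\varphi(c,\bar u,\bar b(n))\in p\}.$$
Call $p$ **moving** if $W_n(p)\neq\emptyset$ for almost all $n\in I$, while each $c\in M_0$ belongs to $W_n(p)$ for only finitely many $n\in I$.

Let $J_0=I$. At step $i$, choose if possible a moving type $p_i$, an infinite $J_i\subseteq J_{i-1}$, and a sequence $c_i$ such that
$$c_i(n)\in W_n(p_i)\quad\text{and}\quad c_l(n)\notin W_n(p_i)\qquad(l<i,\ n\in J_i).\tag{1}$$

Suppose $K$ steps were possible. Since the $p_i$ are moving, we could choose $n_1<\dots<n_K$ in $J_K$ with $c_i(n_j)\notin W_{n_{j'}}(p_i)$ for all $i$ and all $j<j'$. Realizations $\bar a_i$ of $p_i$, the tuples $\bar b(n_j)$, and the elements $c_i(n_j)$ would form a grid of size $K$.

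So the process stops after $k<K$ steps. Put $J=J_k$. Because no further step is possible, (ii) holds whenever $p=\operatorname{tp}(\bar a/M_0)$ is moving.

It remains to show that $p$ is moving when (i) fails. In that case, convergence implies that each $c\in N$ satisfies $\varphi(c,\bar a,\bar b(n))$ for only finitely many $n\in I$. If $p$ is not moving, then $W_n(p)=\emptyset$ for infinitely many $n\in I$. Almost all these $n$ have a witness in $N$. We can therefore choose $n_1<\dots<n_K$ among them, and $d_1,\dots,d_K\in N$, such that, with $\bar b_j=\bar b(n_j)$,
$$\varphi(d_j,\bar a,\bar b_j)\quad\text{and}\quad\neg\varphi(d_j,\bar a,\bar b_{j'})\ \text{ for } j'>j.$$

We now build a grid inside $M_0$, one row at a time. Given the earlier rows, the requirements on $(\bar a_i,c_{i1},\dots,c_{iK})$ are
$$\varphi(c_{ij},\bar a_i,\bar b_j),\qquad\neg\varphi(c_{ij},\bar a_i,\bar b_{j'})\ \ (j'>j),\qquad\neg\varphi(c_{lj},\bar a_i,\bar b_j)\ \ (l<i).$$
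They form a single formula over $M_0$. The tuple $(\bar a,d_1,\dots,d_K)$ satisfies it; the last requirement holds because $c_{lj}\in M_0$ and $W_{n_j}(p)=\emptyset$. Hence the formula has a solution in $M_0$. After $K$ rows we have a grid of size $K$, a contradiction. ∎

**Definition 4.4.** Let $D$ be a countable set of sequences. The pair $(I,D)$ is **full** if every finite tuple from $D$ converges along $I$ and the following holds. Let $M_0\preceq N\preceq\mathfrak C$, $\bar a\in N$, and $\bar b\in D$, and suppose $\exists z\,\varphi(z,\bar a,\bar b(n))$ holds for almost all $n\in I$. Then $\varphi(c(n),\bar a,\bar b(n))$ holds for almost all $n\in I$, for some $c$ that either belongs to $D$ or is constant with value in $N$.

**Proposition 4.5.** *There are a conull Borel set $X\subseteq2^{\mathbb N}$ and Borel maps $x\mapsto I_x$ and $x\mapsto(d_{x,i})_{i\in\mathbb N}$ on $X$ such that $d_{x,0}(n)=m_{x|n}$ and $(I_x,\{d_{x,i}:i\in\mathbb N\})$ is full.*

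*Proof.* Start with the index set $\mathbb N$ and the sequence $d_{x,0}$. Enumerate, with infinite repetition, all pairs consisting of a formula $\varphi(z;\bar u;\bar v)$ and a tuple of $|\bar v|$ indices.

Skip a stage if the sequences with the given indices have not yet been defined. Otherwise, let $\bar b$ be the tuple of these sequences. Shrink the index set so that all sequences defined so far are jointly eventually indiscernible. Apply Lemma 4.3 to $\varphi$ and $\bar b$, replace the index set by $J$, and append $c_1,\dots,c_k$. Pad with copies of $d_{x,0}$ so that exactly $K$ sequences are appended, where $K$ depends only on $\varphi$.

Let $I_x$ be a diagonal set, almost contained in each of the index sets. All finite tuples converge along $I_x$. If $\exists z\,\varphi(z,\bar a,\bar b(n))$ holds for almost all $n\in I_x$, then by convergence it does so on the index set to which Lemma 4.3 was applied. In case (ii) of that lemma, convergence along $I_x$ shows that a single disjunct holds for almost all $n\in I_x$. Thus the pair is full.

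It remains to check measurability. Complete types over $M_0$ form a compact metrizable space. Eventual indiscernibility, being moving, and (1) are Borel conditions on the data involved. So each of our countably many choices selects a point from a section of a Borel relation, if that section is non-empty. By the Jankov–von Neumann theorem, each choice can be made $\lambda$-measurable in $x$, and hence Borel after discarding a null set. Let $X$ be what remains after all choices. ∎

### 4.3. Construction

Order $X$ lexicographically. For $x_1<\dots<x_k$, choose countable tuples $\bar e_{x_1},\dots,\bar e_{x_k}$ in $\mathfrak C$ in turn, where $\bar e_x=(e_{x,i})_{i\in\mathbb N}$, so that
$$\psi(\bar e_x,\bar a)\iff\psi(\bar d_x(n),\bar a)\text{ for almost all }n\in I_x\tag{2}$$
whenever $\bar a$ comes from $M_0$ and the earlier tuples. This is possible by convergence and compactness.

For a formula $\psi$ over $M_0$, the truth value of $\psi(\bar e_{x_1},\dots,\bar e_{x_k})$ is then the iterated limit
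$$\lim_{n_k\in I_{x_k}}\cdots\lim_{n_1\in I_{x_1}}\ \bigl[\psi(\bar d_{x_1}(n_1),\dots,\bar d_{x_k}(n_k))\bigr].\tag{3}$$
These types are compatible with passing to subsets of $\{x_1,\dots,x_k\}$. By compactness, we can therefore choose $\bar e_x$ for all $x\in X$ simultaneously. Put
$$B=M_0\cup\{e_{x,i}:x\in X,\ i\in\mathbb N\},$$
and let $\nu$ be the image of $\lambda$ under $x\mapsto e_{x,0}$.

### 4.4. Verification

**Theorem 4.6.** *Every FO-convergent sequence of weighted members of a monadically NIP class has a modeling limit.*

*Proof.* We show that $(B,\nu)$ is one.

*The set $B$ is a model of $T$.* For finite $F\subseteq X$, let $B_F$ consist of $M_0$ and the tuples $\bar e_x$ with $x\in F$. We prove $B_F\preceq\mathfrak C$ by induction on $|F|$. Let $x=\max F$ and $N=B_{F\setminus\{x\}}$, and suppose $\exists z\,\varphi(z,\bar a,\bar e_x)$ holds, with $\bar a\in N$.

By (2), $\exists z\,\varphi(z,\bar a,\bar d_x(n))$ holds for almost all $n\in I_x$. Fullness and a second application of (2) give a witness in $N$ or among the $e_{x,i}$. The Tarski–Vaught test shows that $B_F\preceq\mathfrak C$. Taking the directed union gives $B\preceq\mathfrak C$.

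*Definable sets are Borel.* Use $M_0\sqcup(X\times\mathbb N)$ as a space of codes for elements of $B$. By (3), every formula, including equality, defines a Borel relation on codes.

If $e_{x,i}=e_{y,l}$ with $y<x$, then (2) gives $d_{x,i}(n)=e_{y,l}$ for some $n$, so this element belongs to $M_0$. Consequently the Borel set
$$M_0\sqcup\{(x,i):e_{x,i}\notin M_0\text{ and }e_{x,i}\ne e_{x,l}\text{ for all }l<i\}$$
contains exactly one code for each element. This makes $B$ a standard Borel space in which definable sets are Borel. The map $x\mapsto e_{x,0}$ is Borel as well.

*The probabilities are correct.* Fix $\varphi(u_1,\dots,u_k)$ and a large $j$, and put $\varepsilon_j=\sum_{i\ge j}i^{-2}$. On the set where $x_1<\dots<x_k$, let $t_r$ be the truth value of
$$\varphi(e_{x_1,0},\dots,e_{x_r,0},m_{x_{r+1}|j},\dots,m_{x_k|j}).$$

Fix all coordinates except $x_r$. By (2), if $t_r\ne t_{r-1}$, then for some $n\ge j$ the elements $m_{x_r|n}$ and $m_{x_r|n+1}$ give different truth values in position $r$. The other arguments do not depend on $x_r$. So Lemma 4.1(a) and Fubini's theorem bound the measure of this event by $\varepsilon_j$.

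The same argument applies to every ordering of the coordinates. Thus $\varphi(e_{x_1,0},\dots,e_{x_k,0})$ and $\varphi(m_{x_1|j},\dots,m_{x_k|j})$ disagree with probability at most $k!\,k\,\varepsilon_j$. Let $j\to\infty$ and apply Lemma 4.1(b). ∎

## 5. Hereditary classes

The converse uses two results from model theory. Simon [Si2] proved that if a theory has the independence property, then so does some formula $\varphi(u,v,\bar e)$ with parameters $\bar e$ and single variables $u,v$. Braunfeld and Laskowski [BL2] proved that a hereditary class of relational structures is NIP if and only if it is monadically NIP.

**Proposition 5.1.** *If a class of finite structures is not NIP, then some FO-convergent sequence of weighted members has no modeling limit.*

*Proof.* Some ultraproduct of members has the independence property. Apply Simon's theorem to its theory. We obtain a formula $\varphi(u,v,\bar z)$ and, for every $n$, a member $A_n$ containing a tuple $\bar e$ and elements $a_\xi,b_\eta$, for $\xi,\eta\in\mathbb F_2^n$, with
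$$\varphi(a_\xi,b_\eta,\bar e)\iff\xi\cdot\eta=1.$$
We may assume $\ell=|\bar z|\ge1$. Spread weight $1/3$ uniformly over each of the three lists $\bar e$, $(a_\xi)$, and $(b_\eta)$, and pass to an FO-convergent subsequence.

In a weighted structure or modeling, let $\rho_{\bar z}(u,u')$ be the measure of $\{v:\varphi(u,v,\bar z)\not\leftrightarrow\varphi(u',v,\bar z)\}$. For independent random $\bar z,u_0,\dots,u_m$, put
$$\Delta_m=\mathbb E\min_{1\le i\le m}\rho_{\bar z}(u_0,u_i).$$
Every mixed moment of the variables $\rho_{\bar z}(u_0,u_i)$ is the probability of a formula. By polynomial approximation, a modeling limit $B$ would satisfy $\Delta_m(B)=\lim_n\Delta_m(A_n)$.

Distinct $a_\xi$ are at $\rho_{\bar e}$-distance at least $1/6$, so each $u_i$ is at distance less than $1/12$ from at most one of them. Hence
$$\Delta_m(A_n)\ge(3\ell)^{-\ell}\cdot\tfrac13(1-m2^{-n})\cdot\tfrac1{12},$$
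and $\Delta_m(B)$ is bounded away from zero independently of $m$.

On the other hand, the measure algebra of $B$ is separable. For fixed $\bar z$, the sets $\varphi(u_i,B,\bar z)$ are i.i.d. random points of it, and the point with $i=0$ almost surely lies in the support of their distribution. Thus $\Delta_m(B)\to0$, a contradiction. ∎

**Theorem 5.2.** *Let $\mathcal C$ be a hereditary class of finite structures in a finite relational language. Every FO-convergent sequence of weighted members of $\mathcal C$ has a modeling limit if and only if $\mathcal C$ is monadically NIP.*

*Proof.* Combine Theorem 4.6, Proposition 5.1, and the theorem of Braunfeld and Laskowski. ∎

## 6. Strong modeling limits for bounded expansion

Fix an FO-convergent sequence $(G_n)$ in a class of bounded expansion, with uniform weights. We may assume $|G_n|\to\infty$, since otherwise the sequence is eventually constant up to isomorphism. The vertices of the limit will be types of vertices in an expanded language.

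### 6.1. The space of free types

Order each $G_n$ as in Theorem 2.6, and add unary predicates $U_1,U_2,\dots$, to be chosen shortly. Each formula $\psi(x,y)$ of the expanded language defines a function, sending $x$ to the least $y$ with $\psi(x,y)$, or to $x$ if there is none.

For two such functions $s,t$, and independent uniform $x,y\in G_n$, let $\delta_l^n(s,t)$ be the sum of the probabilities of these two events:

- $s(x)$ and $t(x)$ are distinct but agree on $U_1,\dots,U_l$;
- $s(x)$ and $t(y)$ are distinct but agree on $U_1,\dots,U_l$.

**Lemma 6.1.** *The predicates can be chosen so that $\lim_l\sup_n\delta^n_l(s,t)=0$ for all $s,t$.*

*Proof.* Enumerate the pairs as $(s_i,t_i)$, for $i\ge1$, and suppose the $i$th pair mentions only $U_1,\dots,U_{k_i}$. If the predicates are independent uniformly random sets, then $\mathbb E\,\delta_l^n(s_i,t_i)\le2^{k_i+1-l}$. Hence
$$\mathbb E\sum_{i,l\ge1}2^{-i-k_i+l/2}\,\delta^n_l(s_i,t_i)<5.$$
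For each $n$, choose predicates for which the sum is at most $5$. ∎

Let $M$ be the ultraproduct of the expanded graphs along a non-principal ultrafilter $\mathcal U$. Definability will be without parameters. Let $\mathcal T$ be the countable monoid of definable unary functions on $M$. It acts continuously on the compact space $S$ of complete $1$-types, all of which are realized in $M$. Give $S$ the probability measure determined by
$$\nu\{p:P\in p\}=\lim_{\mathcal U}\langle P,G_n\rangle.$$

Call $p\in S$ **free** if $sp=tp$ implies $(s(x)=t(x))\in p$, for all $s,t\in\mathcal T$. The set $X$ of free types is Borel and closed under $\mathcal T$. It is conull by Lemma 6.1.

### 6.2. Quantifier elimination

Let $o$ be the least vertex of $M$, also regarded as a constant function. Let $V_r(v)$ consist of $o$ and the vertices weakly $r$-reachable from $v$. These sets have size at most $c_r+1$. Concatenating paths gives
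$$u\in V_r(v)\ \Rightarrow\ V_r(u)\subseteq V_{2r}(v),$$
$$u,u'\in V_r(v)\text{ and }u'\le u\ \Rightarrow\ u'\in V_{2r}(u).$$

Let $\mathcal F$ consist of the $f\in\mathcal T$ for which there is an $r$ with $f(v)\in V_r(v)$ for all $v$. By the first implication, $\mathcal F$ is a monoid, and it contains $o$. Each $V_r$ is enumerated by finitely many members of $\mathcal F$. The second implication therefore gives the following chain property.

**(C)** For $f_1,\dots,f_k\in\mathcal F$, there is a finite definable partition of $M$ such that, on each part, there are $i_0$ and $h_1,\dots,h_k\in\mathcal F$ with $f_i=h_i f_{i_0}$ for all $i$.

Indeed, choose $i_0$ so that $f_{i_0}(v)$ is largest.

A **local model** is a non-empty set $B$ with an action of $\mathcal T$ and an equivariant map $\tau:B\to S$, such that $o$ acts as a constant and
$$sb=tb\iff(s(x)=t(x))\in\tau(b).$$
Both $M$ and $X$ are local models. In a local model, a formula $P$ in one variable is interpreted as $\{b:P\in\tau(b)\}$.

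If $b^*\in M$ realizes $\tau(b)$, then $tb\mapsto tb^*$ is a bijection $\mathcal Tb\to\mathcal Tb^*$ that preserves the action and $\tau$. So facts about functions of a single element transfer from $M$ to every local model.

A **simple** formula is a Boolean combination of formulas in one variable and equations $f(x)=g(y)$ with $f,g\in\mathcal F$. Simple formulas have a meaning in every local model.

**Lemma 6.2.** *If $\theta(z,\bar y)$ is simple and $\bar y$ is non-empty, then there is one simple formula equivalent to $\exists z\,\theta$ in all local models.*

*Proof.* Pass to disjunctive normal form and set aside the conditions not involving $z$. We may then assume that $\theta$ is
$$P(z)\wedge\bigwedge_i f_i(z)=w_i\wedge\bigwedge_j g_j(z)\ne v_j,$$
where each $w_i$ and $v_j$ is a member of $\mathcal F$ applied to a variable from $\bar y$. By adding $o(z)=o(y_1)$, we may assume there is at least one equation.

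Split $P$ into cases using (C). In each case, all equations but one can be rewritten without $z$. Denote the remaining equation by $f(z)=w$.

Next apply (C) to each pair $f,g_j$. If $g_j=hf$ on $P$, the $j$th inequality becomes $h(w)\ne v_j$. We are therefore reduced to
$$P(z)\wedge f(z)=w\wedge\bigwedge_{j\le m}g_j(z)\ne v_j,\tag{4}$$
where for each $j$ there is $h_j\in\mathcal F$ with $f=h_jg_j$ on $P$.

We claim that $2^m$ candidates for $z$ suffice for each $w$. This is the usual argument for representative sets. In a finite graph, identify the vertices with distinct rationals, and consider the polynomials
$$\prod_{j\le m}\bigl(\xi_j-g_j(z)\bigr)\qquad\text{for } z \text{ with } P(z)\text{ and }f(z)=w.$$
They lie in a space of dimension $2^m$, so at most $2^m$ of them span the rest. If one of the polynomials is non-zero at $\bar v$, then so is one of those in the spanning set. This proves the claim.

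Let $P'(w)$ be the one-variable formula $\exists z\,(P(z)\wedge f(z)=w)$. Choosing the lexicographically least list of candidates that suffices for all $\bar v$ gives $z_1,\dots,z_{2^m}\in\mathcal T$. Thus the following holds in $M$ whenever $P'(w)$ does: each $z_l(w)$ satisfies $P$ and is mapped to $w$ by $f$, and if (4) has a solution, then some $z_l(w)$ is one.

We check that in every local model, (4) has a solution if and only if
$$P'(w)\wedge\bigvee_l\bigwedge_j g_jz_l(w)\ne v_j.\tag{5}$$

If (5) holds, transfer shows that some $z_l(w)$ solves (4). Conversely, let $z$ solve (4), and identify $\mathcal Tz$ with its copy $\mathcal Tz^*$ in $M$. Let $v_j^*$ correspond to $v_j$ if $v_j\in\mathcal Tz$. Otherwise let $v_j^*$ be any element different from $g_j(z^*)$. Then (5) holds in $M$ for $f(z^*)$ and $\bar v^*$, with some index $l$. The same $l$ works for $w$ and $\bar v$, because the inequalities with $v_j\notin\mathcal Tz$ are automatic.

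Finally, $P'(w)$ implies $h_jg_jz_l(w)=w$. Under this condition,
$$g_jz_l(w)=v_j\iff h_j(v_j)=w\ \wedge\ g_jz_lh_j(v_j)=v_j.$$
The first condition on the right is a simple equation, and the second has only one variable. So (5) is equivalent to a simple formula. ∎

### 6.3. Mass transport

**Lemma 6.3.** *If $t\in\mathcal T$ is injective on a Borel set $Z\subseteq X$, then $\nu(tZ)=\nu(Z)$.*

*Proof.* A definable bijection between definable subsets of $M$ induces a homeomorphism between the corresponding clopen subsets of $S$. It preserves $\nu$, by counting in the finite graphs.

Let $P_i(x)$ say that $x$ is the $i$th element of its $t$-fiber. Then $t$ is injective on $P_i$, so it preserves the measure of $\{p\in Z:P_i\in p\}$. Let $Z_\infty$ consist of the types in $Z$ containing no $P_i$. It suffices to show that $Z_\infty$ and $tZ_\infty$ are null.

In a finite graph, at most a fraction $1/k$ of the vertices have $k$ or more preimages under $t$. Hence $tZ_\infty$ is null.

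Let $\sigma\in\mathcal T$ be the cyclic successor within each $t$-fiber. It is a definable bijection with $t\sigma=t$. If $p\in Z_\infty$ and $k\ge1$, then $\sigma^k(x)\neq x$ belongs to $p$, so $\sigma^kp\ne p$ by freeness. Since $t$ is injective on $Z$, we have $\sigma^kp\notin Z$. The sets $\sigma^kZ_\infty$ are therefore pairwise disjoint. They have equal measure, so they are null. ∎

**Theorem 6.4.** *Every FO-convergent sequence of graphs from a class of bounded expansion has a strong modeling limit.*

*Proof.* If two vertices of $M$ are adjacent, then the smaller belongs to $V_1$ of the larger. So adjacency in $M$ is given by a simple formula. Use that formula to define adjacency on $X$.

By Lemma 6.2 and induction, every formula in the language of graphs is equivalent to the same simple formula in $M$ and in $X$. Here sentences are given a dummy variable. In particular, $X$ is a graph satisfying the limit theory, and its definable sets are Borel.

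Let $\theta(\bar x)$ be simple, and enumerate the one-variable formulas as $\chi_1,\chi_2,\dots$. Form $\theta_l$ by replacing each equation $f(x_i)=g(x_j)$, for $i\ne j$, with the assertion that its two sides agree on $\chi_1,\dots,\chi_l$. This is a Boolean combination of one-variable formulas, so
$$\langle\theta_l,X\rangle=\lim_{\mathcal U}\langle\theta_l,G_n\rangle.$$
As $l\to\infty$, the left side tends to $\langle\theta,X\rangle$, because the points of $X$ are types. By Lemma 6.1, the right side tends to $\lim_{\mathcal U}\langle\theta,G_n\rangle$. Thus $X$ is a modeling limit.

Now let $Z,Y,a,b$ be as in Definition 2.2. The $G_n$ have bounded average degree, so almost every vertex of $X$ has finite degree. Remove the other vertices from $Z$; this preserves both hypotheses.

Let $t_i\in\mathcal T$ select the $i$th neighbor. By transfer, the neighbors of a vertex $p\in X$ of degree $d$ are exactly $t_1p,\dots,t_dp$. So the adjacency relation $\Gamma\subseteq Z\times Y$ is covered by the graphs of the $t_i$, and it has finite sections in both directions.

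By Lusin–Novikov, $\Gamma$ is a countable disjoint union of graphs of injective Borel restrictions of the $t_i$. Lemma 6.3 gives
$$a\,\nu(Z)\le\int_Z|\Gamma_p|\,d\nu(p)=\int_Y|\Gamma^q|\,d\nu(q)\le b\,\nu(Y).\qquad∎$$

## 7. Non-existence of strong modeling limits

The counterexample consists of subdivided quasirandom graphs of large girth, with a path running through the subdividing vertices. Mass transport along this path will force a short cycle in the limit.

### 7.1. Construction

A **threaded graph** is a finite connected graph whose vertices are divided into **hubs** and **path vertices**, such that the hubs are independent, the path vertices induce a path, and each path vertex is adjacent to exactly two hubs.

For such a graph $G$, let $\kappa_G$ be the distribution of the two hubs adjacent to a uniformly random path vertex, listed in random order.

**Lemma 7.1.** *Given a threaded graph $G$, an integer $g$, and $0<\varepsilon\le1$, there is a threaded graph $G'$ with the following properties.*

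(i) *It is the union of edge-disjoint copies of $G$ and of edges joining their paths end to end to form the path of $G'$.*

(ii) *Every cycle of length at most $g$ lies in one of these copies.*

(iii) *There is a probability measure $\alpha$ on the hubs with $|\kappa_{G'}(U\times V)-\alpha(U)\alpha(V)|\le\varepsilon$ for all sets of hubs $U,V$.*

(iv) *The number of hubs is at most $\varepsilon$ times the number of path vertices.*

*Proof.* We may assume $g\ge|G|$. Fix an integer $D\ge4/\varepsilon^2$, and let $N$ be large. Form $H$ from $DN$ disjoint copies of $G$ by joining their paths end to end. Add new vertices $1,\dots,N$. Join each hub of $H$ to an independent uniformly random new vertex by an edge, called a **link**.

Consider a cycle of length at most $3g$ through exactly $j\ge1$ new vertices. It consists of $j$ disjoint paths of $H$, each with two distinct hubs as ends, joined by pairs of links. The degrees in $H$ are bounded independently of $N$, so there are $O(N^j)$ choices of paths. The required coincidences of links have probability at most $N^{-j}$. Thus the expected number of such cycles is $O(1)$. With probability tending to one, at most $\sqrt N$ links lie on them.

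Let $\kappa$ be the image of $\kappa_H$ under the links. For fixed $U,V\subseteq\{1,\dots,N\}$, the value $\kappa(U\times V)$ is an average of $DN$ independent $[0,1]$-valued variables with mean $|U||V|/N^2$. By Hoeffding's inequality, it deviates from its mean by more than $\varepsilon/2$ with probability at most $2e^{-2N}$. There are $4^N$ pairs $U,V$, so with probability tending to one no such deviation occurs.

Fix an outcome with both properties. Delete every link lying on a cycle of length at most $3g$, contract the other links, and discard isolated vertices. Call the result $G'$.

Two hubs in the same copy of $G$ are never identified, since their links would lie on a cycle of length at most $|G|+1$. This gives (i).

A cycle of length at most $g$ in $G'$ lifts to a cycle of length at most $3g$ that uses no deleted link. The lift therefore uses no link at all. The joining edges are bridges of $H$, so (ii) follows.

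At most $\sqrt N$ of the $DN$ copies are affected by deletions. So (iii) holds for large $N$, with $\alpha$ the image of the uniform measure on $\{1,\dots,N\}$, where discarded vertices are sent to an arbitrary hub. Finally, there are at most $N+\sqrt N$ hubs and at least $DN$ path vertices, which gives (iv). ∎

Let $G_0$ consist of one path vertex and two hubs. Obtain $G_{k+1}$ from $G_k$ by Lemma 7.1, with $g=k+6$ and $\varepsilon=1/(k+1)$.

By induction, for $n\ge k$ the graph $G_n$ is made from edge-disjoint copies of $G_k$ as in (i), and every cycle of length at most $k+6$ lies in one copy. In particular, every $G_n$ has girth greater than $6$.

Form $G_n^+$ by attaching a leaf to each hub. Leaves, hubs, and path vertices are then definable in the language of graphs.

**Lemma 7.2.** *The class $\{G_n^+:n\in\mathbb N\}$ is nowhere dense.*

*Proof.* Fix $r$ and put $k=3r$. Suppose $n\ge k$ and $G_n^+$ contains an $r$-subdivision of $K_t$, with $t\ge3$. Each subdivided triangle lies in a copy of $G_k$. Two that share a side lie in the same copy, because the copies are edge-disjoint. So the entire subdivision lies in one copy, and $t\le|G_k|$. Only finitely many graphs have $n<k$. ∎

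### 7.2. Verification

**Theorem 7.3.** *There is an FO-convergent sequence of graphs from a nowhere dense class that has no strong modeling limit.*

*Proof.* Take any FO-convergent subsequence of $(G_n^+)$, and suppose $(B,\nu)$ is a strong modeling limit. Let $P$ and $Y$ be its sets of path vertices and hubs. By (iv), $\nu(P)=1$.

The limit theory says that $B$ has girth greater than $6$, that each vertex of $P$ has two neighbors in $Y$, and that $P$ induces an acyclic graph of maximum degree $2$. Let $Q_\ell(x)$ be the ball of radius $\ell$ about $x$ in this induced graph. For almost every $x$, it is a path on $2\ell+1$ vertices.

Let $\kappa_x$ be the uniform measure on the two orderings of the pair of hubs adjacent to $x\in P$. Put $\kappa=\int\kappa_x\,d\nu(x)$, a probability measure on $Y^2$.

*Step 1: Averaging along paths.* Borel graphs of bounded degree have finite proper Borel colorings [KST]. So $P$ has a finite Borel coloring in which distinct vertices at distance at most $2$ in $P$ have different colors.

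The edges between two color classes form a partial Borel bijection. Apply Definition 2.2 with $a=b=1$ to any Borel subset of its domain and the image of that subset, in both directions. This shows that the bijection preserves $\nu$. Hence the relation $x'\in Q_\ell(x)$ is a disjoint union of finitely many graphs of measure-preserving partial bijections. It follows that
$$\kappa=\int\kappa_{x,\ell}\,d\nu(x),\qquad\text{where}\quad\kappa_{x,\ell}=\frac1{2\ell+1}\sum_{x'\in Q_\ell(x)}\kappa_{x'}.\tag{6}$$

*Step 2: Approximation by mixtures of products.* Identify $Y$ with a Borel subset of $2^{\mathbb N}$. Fix $m$, and project measures on $Y^2$ to $(2^m)^2$. Let $\mathcal K_m$ be the convex hull of the measures $\alpha\otimes\alpha$, where $\alpha$ is a probability measure on $2^m$. This is a compact convex set. Distances below are in the supremum norm on point masses.

Fix $k\ge1$. The subgraph induced by $Q_\ell(x)$ and its hubs occurs in some $G_n$ with $n\ge k$, since its existence is expressed by a sentence. Therefore all but at most $2|G_k|$ vertices of $Q_\ell(x)$ can be partitioned into the paths of copies of $G_k$.

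By (iii), the projection of $\kappa_{x,\ell}$ is then within
$$\frac1k+\frac{2|G_k|}{2\ell+1}$$
of $\mathcal K_m$. By (6) and convexity, the same holds for $\kappa$. Let $\ell\to\infty$ and then $k\to\infty$. We conclude that the projection of $\kappa$ belongs to $\mathcal K_m$.

*Step 3: Finding a short cycle.* Write this projection as $\sum_i t_i\,\alpha_i\otimes\alpha_i$. It is then each of the three two-dimensional marginals of $\sum_i t_i\,\alpha_i\otimes\alpha_i\otimes\alpha_i$. Since $m$ was arbitrary, compactness gives a probability measure $\kappa_3$ on $(2^{\mathbb N})^3$ whose three two-dimensional marginals all equal $\kappa$.

The measure $\kappa$ is concentrated on the definable set of pairs of distinct hubs with a common neighbor in $P$. So $\kappa_3$-almost every triple consists of three distinct hubs, any two of which have such a neighbor. These three neighbors are distinct, because a path vertex is adjacent to only two hubs. Thus $B$ contains a cycle of length $6$, a contradiction. ∎

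## 8. Concluding remarks

The sequence in Theorem 7.3 does have a modeling limit, by [NO3]. So the obstruction comes from mass transport alone, and the proof uses that principle only on a subgraph of maximum degree $2$. In a class of bounded expansion, property (C) makes one of any two such hubs a definable function of the other, which rules out this obstruction.

### 8.1. Open questions

Proposition 5.1 shows that NIP is necessary for the existence of weighted modeling limits, whether or not the class is hereditary. Is it always sufficient? Our construction uses the absence of grids, and so does not apply to classes such as the finite cyclic groups.

The necessity in Theorem 5.2 is proved using non-uniform weights. We have not shown that uniform weights suffice for it in every finite relational language.

Finally, it would be interesting to characterize the monotone classes that admit strong modeling limits. By Theorems 6.4 and 7.3, they include all classes of bounded expansion, but not all nowhere dense classes.
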